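\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\arc}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Blockers for Simple Spanning Caterpillars in Convex Geometric Graphs of Even Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the complete convex geometric graph of order $2m$, and let $T$ be a tree of the same order. A \emph{blocker} for $T$ is a smallest set of edges that meets all non-crossing copies of $T$ in $G$. Keller and Perles proved that when $T$ is a path, the blockers have $m$ edges and coincide with the blockers for simple perfect matchings. We treat all caterpillars. A bound of Perles implies that at least $m$ edges are always needed. We show that $m$ edges suffice if and only if $T$ has a perfect matching or all degrees of $T$ are odd, and we find all the blockers in both cases. We deduce that a spanning forest has the same blockers as the simple perfect matchings if and only if it has a perfect matching and all its components are caterpillars.
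\end{abstract}

\section{Introduction}

Throughout the paper $n=2m\geq 4$, and $G=CK(n)$ is the complete convex geometric graph of order $n$. Its vertices are those of a convex polygon, labelled cyclically $0,1,\ldots,n-1$, and its edges are all the sides and diagonals. A subgraph of $G$ is \emph{simple} if no two of its edges cross. We write $\M$ for the family of simple perfect matchings (SPMs) of $G$.

\begin{definition}
Let $F$ be an abstract graph with $n$ vertices and at least one edge. A \emph{copy} of $F$ is a simple subgraph of $G$ isomorphic to $F$. A set of edges \emph{blocks} $F$ if it contains an edge of every copy of $F$, and it is a \emph{blocker} for $F$ if its size is minimal among such sets. We denote this size by $\tau(F)$, and the family of blockers by $\B(F)$. When $F$ consists of $m$ disjoint edges we write $\B(\M)$.
\end{definition}

Thus $\binom n2-\tau(F)$ is the Tur\'an number for simple copies of $F$ in convex geometric graphs of order $n$, and the extremal graphs are the complements of the blockers. For matchings, the blockers were found by Keller and Perles.

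\begin{theorem}[\cite{KP12}]\label{Thm:SPM}
The members of $\B(\M)$ are precisely the rotations of the $m$-edge sets
\begin{equation}\label{Eq:Form}
\{[i-1,i]:1\leq i\leq t\}\cup\{[i-1-\epsilon_i,\,i+\epsilon_i]:t<i\leq m\},
\end{equation}
where $2\leq t\leq m$ and $1\leq\epsilon_{t+1}<\cdots<\epsilon_m\leq m-2$.
\end{theorem}

In~\cite{KP16} they proved that the Hamiltonian path has exactly the same blockers, and in~\cite{KP18} they described the blockers for Hamiltonian paths of odd order. The sets that block all spanning trees simultaneously were studied in~\cite{KPRU}. For a single spanning tree $T$, Barba et al.~\cite{Barba} showed that $\tau(T)\geq3$, and that three edges suffice for some trees. The natural trees to compare with the path are the caterpillars.

\begin{definition}
A \emph{caterpillar} is a tree containing a path from which every vertex is at distance at most one.
\end{definition}

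By a theorem of Perles (see~\cite[Theorem~7]{BKV03}), a convex geometric graph with $n$ vertices and more than $(k-1)n/2$ edges contains a simple copy of every caterpillar with $k$ edges. Taking $k=n-1$, we get $\tau(T)\geq m$ for every spanning caterpillar $T$. The proof uses only the zig-zag drawings of $T$, whereas a blocker has to meet all the simple ones. This leads to the following question.

\begin{question}\label{Q}
For which spanning caterpillars $T$ is $\tau(T)=m$, and what are the blockers in these cases?
\end{question}

The result of~\cite{KP16} is the answer for the path. Our main theorem is the answer for every caterpillar. By the two \emph{boundary matchings} we mean the two perfect matchings that consist of sides of the polygon.

\begin{theorem}\label{Thm:Main}
Let $T$ be a caterpillar on $n=2m$ vertices.
\begin{enumerate}
\item If $T$ has a perfect matching, then $\tau(T)=m$ and $\B(T)=\B(\M)$.
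\item If all degrees of $T$ are odd, then $\tau(T)=m$. The blockers are the two boundary matchings, unless $T$ is a star, in which case they are all the perfect matchings of $G$, simple or not.
\item In all other cases, $\tau(T)\geq m+1$.
\end{enumerate}
\end{theorem}

Each of the first two parts applies to at least $2^{m-3}$ non-isomorphic trees. The bound in the third part is attained (Corollary~\ref{Cor}). Theorem~\ref{Thm:Main} also allows us to determine how far the theorem of~\cite{KP16} extends among all acyclic graphs.

\begin{theorem}\label{Thm:Forests}
Let $F$ be a forest with $2m$ vertices and at least one edge. Then $\B(F)=\B(\M)$ if and only if $F$ has a perfect matching and every component of $F$ is a caterpillar.
\end{theorem}

Our starting point is the counting of rotated zig-zags, which is also the starting point of~\cite{KP16}. There, the count immediately shows that a blocker has one edge in each odd direction. This is false for caterpillars in general, as part~2 shows. Instead, we redraw initial parts of the zig-zags, and use the redrawings to uncover the blocker edge by edge. The only earlier result used in the proofs is Theorem~\ref{Thm:SPM}.

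We do not treat odd orders, and in part~3 we do not determine $\tau(T)$ for every $T$. Convexity is used throughout. In particular, we do not settle Perles' problem of how many edges are needed to block the simple Hamiltonian paths on points in general position. There, the best lower bound known to us is still the $\Omega(\sqrt n)$ of~\cite{CDJK}.

\section{Notations and Observations}
\label{sec:prelim}

Labels are taken modulo $n$. The \emph{arc} $\arc ab$ is the set $\{a,a+1,\ldots,b\}$, with \emph{left end} $a$ and \emph{right end} $b$. We write $A_c(a)=\arc a{a+c-1}$ for the arc of size $c$ that starts at $a$. The edges $[a,a+1]$ are the \emph{boundary edges}.

\medskip\noindent\textbf{Cells and cuts.}
Let $T$ be a caterpillar on $n$ vertices that is not a star. Its non-leaves form a path $v_1,\ldots,v_s$ with $s\geq2$. The $i$-th \emph{cell} consists of $v_i$ and the leaves adjacent to it. Let $k_i$ be its size, so that $k_1,k_s\geq2$. Put $c_0=0$ and $c_i=k_1+\cdots+k_i$. We call $c_1,\ldots,c_{s-1}$ the \emph{cuts} of $T$. Let $T_i$ be the subtree formed by the first $i$ cells, with \emph{root} $v_i$. We are free to \emph{reverse} the numbering of the cells, which replaces each cut $c$ by $n-c$.

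\begin{observation}\label{Obs:Parity}
$T$ has a perfect matching if and only if all of $2,4,\ldots,n-2$ are cuts. All degrees of $T$ are odd if and only if all cuts are odd.
\end{observation}

\begin{proof}
If all these even numbers are cuts, then the cells split into consecutive blocks of two vertices. Each block is one cell of size $2$ or two cells of size $1$, so it spans an edge. Conversely, suppose $T$ has a perfect matching. Then $k_i\leq2$ for all $i$, and a cell of size $2$ is an edge of the matching, so that $c_{i-1}$ is even for such a cell. Hence no even number lies strictly between $c_{i-1}$ and $c_i$. The second statement holds because the degrees of $v_1,\ldots,v_s$ are $k_1,k_2+1,\ldots,k_{s-1}+1,k_s$.
\end{proof}

\noindent\textbf{Layouts.}
A \emph{layout} of $T_i$ on an arc $I$ of size $c_i$ is obtained by choosing arcs $I_1\subset\cdots\subset I_i=I$ with $|I_j|=c_j$, and placing the $j$-th cell on $I_j\setminus I_{j-1}$ in an arbitrary way (here $I_0=\emptyset$).

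\begin{observation}\label{Obs:Layout}
Every layout is simple.
\end{observation}

\begin{proof}
Assign each edge to the last cell that it meets. All edges assigned to the $j$-th cell contain $v_j$. Consider two edges with no common vertex, assigned to cells $j<j'$. The first has both ends in $I_j$. The second does not contain $v_j$, so it has both ends outside $I_j$. Hence they do not cross.
\end{proof}

\noindent\textbf{Zig-zags.}
A \emph{zig-zag} is a layout of $T$ in which $v_1,v_2,\ldots$ are alternately right and left ends of $I_1,I_2,\ldots$ (starting with either), and the leaves of each cell lie at the opposite end. It is determined by the position and the side of any one $v_i$. We denote by $R_i(w)$ the zig-zag in which $v_i=w$ is a right end, and by $L_i(u)$ the one in which $v_i=u$ is a left end. Explicitly,
\begin{align*}
R_i(w):&\quad I_i=A_{c_i}(w-c_i+1),\quad I_{i-1}=A_{c_{i-1}}(w-c_{i-1}),\quad e_\ell=[w-\ell,w],\\
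L_i(u):&\quad I_i=A_{c_i}(u),\quad I_{i-1}=A_{c_{i-1}}(u+1),\quad e_\ell=[u,u+\ell],
\end{align*}
where the $e_\ell$, for $c_{i-1}\leq\ell\leq c_i$ and $1\leq\ell\leq n-1$, are the edges at $v_i$. We have $R_i(w)=L_{i+1}(w-c_i)$ and $L_i(u)=R_{i+1}(u+c_i)$. For example, if the cell sizes are $2,2,1,1,2$, then the edges $e_1,\ldots,e_7$ of $R_1(1)$ are $[0,1]$, $[7,1]$, $[7,2]$, $[7,3]$, $[6,3]$, $[6,4]$, $[5,4]$.

The edge $e_\ell$ joins the ends of an arc $J_\ell$ of size $\ell+1$, and $J_1\subset\cdots\subset J_{n-1}$. The subtree $T_i$ consists of $e_1,\ldots,e_{c_i-1}$, it occupies $I_i=J_{c_i-1}$, and $e_{c_i}=[v_i,v_{i+1}]$. If $c$ is a cut, then $J_{c+1}$ arises from $J_{c-1}$ by adding one vertex at each end. Each arc of size $c_i$ carries two \emph{zig-zag layouts} of $T_i$, which are mirror images, with the root at the left end and at the right end. A zig-zag remains a zig-zag when the numbering of the cells is reversed.

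The zig-zags form two \emph{families}, $\{R_1(w)\}_w$ and $\{L_1(u)\}_u$, each consisting of the $n$ rotations of one layout. For each $a$ and $\ell$, exactly one member of a given family has $J_\ell=\arc a{a+\ell}$. Every edge of $G$ joins the ends of two arcs, so it lies in exactly two members of the family. This gives the spanning case of Perles' bound, together with the condition for equality.

\begin{observation}\label{Obs:Exact}
A set that blocks $T$ has at least $m$ edges. If it has exactly $m$, then it contains exactly one edge of every zig-zag.
\end{observation}

\section{Proof of Theorem~\ref{Thm:Main}}
\label{sec:main}

In Propositions~\ref{Prop:Redraw}--\ref{Prop:Form}, $T$ is a caterpillar other than a star, and $B$ is a set of $m$ edges that blocks $T$. We call the edges of $B$ \emph{red}, and a subgraph \emph{clean} if it has no red edge. Every zig-zag has exactly one red edge. An arc whose size is a cut $c_i$ is \emph{good} if both zig-zag layouts of $T_i$ on it are clean, and \emph{bad} if neither is.

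\begin{proposition}\label{Prop:Redraw}
Let $Z$ be a zig-zag whose red edge is $e_\ell$, with $\ell\leq c_i$. Take any layout of $T_i$ on the arc $I_i$ of $Z$ and, if $i<s$, join its root to the vertex $v_{i+1}$ of $Z$. The resulting graph is not clean. In particular, a bad arc carries no clean layout whose root is an end of the arc.
\end{proposition}

\begin{proof}
Adding the edges $e_{\ell'}$ of $Z$ with $\ell'>c_i$, none of which is red, gives a layout of $T$. By Observation~\ref{Obs:Layout} it is a copy of $T$, so it has a red edge. For the last statement, take the zig-zag $Z$ that has the given arc as $I_i$ and the given end as $v_i$. Its red edge lies in $T_i$, so its edge $[v_i,v_{i+1}]$ is not red.
\end{proof}

\begin{proposition}\label{Prop:Short}
There is a red edge $[a,a+\ell]$ with $1\leq\ell<k_1$.
\end{proposition}

\begin{proof}
Choose a red edge $[a,w]$ with $w=a+\ell$ and $\ell\geq1$ minimal. Suppose that $\ell\geq k_1$, so that $c_{i-1}\leq\ell<c_i$ for some $i\geq2$. Then $[a,w]$ is the edge $e_\ell$ of $Z=R_i(w)$. Redraw $T_i$ on the same arc, keeping $v_i=w$ and laying out $T_{i-1}$ on $A_{c_{i-1}}(a)$ with its root at the right end. As $c_{i-1}\geq2$, this root is not $a$, so the edge $[a,w]$ is no longer used. Each edge of the new layout either lies within $\arc aw$, and is not red by minimality, or is an edge of $Z$ other than $e_\ell$. The edge $[v_i,v_{i+1}]$ of $Z$, if it exists, is not red either. This contradicts Proposition~\ref{Prop:Redraw}.
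\end{proof}

The next two propositions deal with the blockers that are perfect matchings.

\begin{proposition}\label{Prop:Large}
If $k_1\geq3$ or $k_s\geq3$, then $B$ is a boundary matching.
\end{proposition}

\begin{proof}
We may assume that $k=k_1\geq3$; note that $k\leq n-2$. Call a vertex $p$ \emph{active} if $[p,p+d]$ is red for some $1\leq d\leq k$. These $k$ edges all belong to $L_1(p)$, so $d$ is unique. Apply Proposition~\ref{Prop:Redraw} to $L_1(p)$ with $i=1$. Since the root of the star $T_1$ may be put anywhere in its arc, we get:
\begin{equation}\label{Eq:Active}
\text{if $p$ is active, then every vertex of $\arc p{p+k-1}$ has a red neighbor in $\arc p{p+k}$.}
\end{equation}
If $p$ is active, then so is $p+1$ or $p+2$. Indeed, otherwise~\eqref{Eq:Active} forces both $[p,p+1]$ and $[p,p+2]$ to be red, contrary to the uniqueness of $d$. An active vertex exists by Proposition~\ref{Prop:Short}. Hence the arcs $\arc p{p+k-1}$ with $p$ active cover all the vertices, and every vertex meets a red edge. As $|B|=m$, the set $B$ is a perfect matching.

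Let $p$ be active, with partner $p+d$. If $d\geq2$, then $p+1$ is active by~\eqref{Eq:Active}. Applying~\eqref{Eq:Active} to $p+1$, we find that the partner of $p+d$ lies in $\arc{p+1}{p+k+1}$. But this partner is $p$, which lies outside that arc. Thus $d=1$. Then $p+1$ is not active, so $p+2$ is. Continuing around the polygon, we get $B=\{[p+2j,p+2j+1]:0\leq j<m\}$.
\end{proof}

\begin{proposition}\label{Prop:Matching}
If $B$ is a perfect matching, then all cuts of $T$ are odd.
\end{proposition}

\begin{proof}
Suppose that $T$ has an even cut. We first find, possibly after reversing the numbering, a cut $c=c_i$ and a red edge $[p,p+1]$ such that $A_c(p)$ is bad and $A_c(p+1)$ is good.

If $k_1=2$, take $c=2$ and the red boundary edge given by Proposition~\ref{Prop:Short}. If $k_1\geq3$, then by Proposition~\ref{Prop:Large} we may assume that $B$ consists of the edges $[p,p+1]$ with $p$ even. Let $c=c_i$ be an even cut. Reflecting an arc of even size onto itself preserves $B$, so every arc of size $c$ is good or bad. The only boundary edge in a zig-zag layout of $T_i$ is $e_1$, so good and bad arcs alternate. If the arcs starting at odd vertices are good, we are done. If they are bad, then in each zig-zag through such an arc the remaining $s-i$ cells form a clean tree. This tree occupies an arc of size $n-c$ that also starts at an odd vertex, so we are done after reversing the numbering.

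Now let $Z=L_i(p)$. Its red edge lies in $T_i$, and its arc $I_{i+1}$ contains $\arc p{p+c}$. Redraw $T_{i+1}$ on this arc, using the clean zig-zag layout of $T_i$ on $A_c(p+1)$ with root $p+c$, and putting $v_{i+1}=p$. The only red neighbor of $p$ is $p+1$, which is a vertex of $T_i$ other than the root. So none of the edges at $v_{i+1}$ is red, contrary to Proposition~\ref{Prop:Redraw}.
\end{proof}

We turn to the remaining case, and assume in Propositions~\ref{Prop:Grow}--\ref{Prop:Form} that $k_1=k_s=2$. Then $2$ is a cut, so $B$ is not a perfect matching, and some vertex meets no red edge. We label this vertex $0$.

Call an even number $c$ \emph{regular} if $2,4,\ldots,c$ are all cuts. For a regular $c$, let $P(c,a)$ be the following statement:
\[
1\leq a\leq n-c,\qquad A_c(0),\ldots,A_c(a-1)\text{ are good},\qquad A_c(a)\text{ is bad}.
\]
By Proposition~\ref{Prop:Short} there is a red boundary edge. Let $\alpha\geq0$ be minimal such that $[\alpha,\alpha+1]$ is red. Then $P(2,\alpha)$ holds. The next proposition is the heart of the proof. It enlarges the bad arc by two vertices, and in doing so it reveals one more red edge and one more even cut.

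\begin{proposition}\label{Prop:Grow}
Let $c$ be regular, suppose that $P(c,a)$ holds with $2\leq a\leq\alpha$, and put $b=a+c-1$. Then $c+2$ is regular, and one of the following holds:
\begin{enumerate}
\item[(i)] $[b,b+1]$ is red and $P(c+2,a-1)$ holds;
\item[(ii)] $[a-2,b]$ is red and $P(c+2,a-2)$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c=c_i$. If $c=n-2$, then a clean layout on the good arc $A_c(1)$, together with $v_s=0$, gives a clean copy of $T$. Hence $c\leq n-4$. Recall that $[x,x+1]$ is not red for $0\leq x<a$.

\medskip\noindent\emph{Step 1: $[x,x+c]$ is not red for $0\leq x\leq a$.}
For $x=a-1$ and $x=a$, this is the edge $e_c$ of a zig-zag whose red edge lies in the bad arc $A_c(a)$. For $x\leq a-2$, it is the edge $e_c$ of $R_i(x+c)$, a zig-zag in which $I_i=A_c(x+1)$ is good and $v_{i+1}=x$. If it were red, then the zig-zag layout on $I_i$ with root $x+1$, together with the boundary edge $[x,x+1]$, would contradict Proposition~\ref{Prop:Redraw}.

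Applied to $P(2,\alpha)$, this step also shows that $[x,x+2]$ is not red for $0\leq x\leq\alpha$.

\medskip\noindent\emph{Step 2: $c+2$ is a cut.}
Suppose not, and choose $j$ with $c_{j-1}<c+2<c_j$. Put $p=c_{j-1}$ and $q=c_j$. Then $p\in\{c,c+1\}$ and $c+3\leq q\leq n-2$. We note that
\begin{equation}\label{Eq:Clean}
\text{for $1\leq x<a$, the zig-zag layout of $T_{j-1}$ on $A_p(x)$ rooted at the right end is clean.}
\end{equation}
Indeed, this layout consists of a zig-zag layout on the good arc $A_c(x)$ and, if $p=c+1$, of the edge $[x,x+c]$.

Call $w$ \emph{early} if the red edge of $R_j(w)$ is $e_\ell$ with $\ell\leq q-2$. In $R_j(w)$ we have $I_i=A_c(w-c)$, so $a+c$ is early. Let $w$ be the least early integer with $c+1\leq w\leq a+c$, and let $u=w-q+1$. In $R_j(w)$ we have $I_j=\arc uw$ and $v_{j+1}=u-1$.

If $u\leq0$, then $I_j$ contains $0$ and $A_p(1)$. Lay out $T_{j-1}$ on $A_p(1)$ as in~\eqref{Eq:Clean}, and put $v_j=0$. No edge at $0$ is red, so this contradicts Proposition~\ref{Prop:Redraw}.

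Hence $1\leq u\leq a-2$. The zig-zag $L_j(u)$ lays out $T_j$ on the same arc $\arc uw$, with root $u$. Since $[u-1,u]$ is not red, Proposition~\ref{Prop:Redraw}, applied to $R_j(w)$, shows that this layout is not clean. Its part $T_{j-1}$ is clean, by~\eqref{Eq:Clean} with $x=u+1$. So $[u,u+\ell]$ is red for some $p\leq\ell\leq q-1$. We cannot have $\ell=q-1$, since $[u,w]$ is the edge $e_{q-1}$ of $R_j(w)$ and $w$ is early. Thus $w'=u+\ell$ satisfies $c+1\leq w'<w$. The red edge $[u,w']$ is the edge $e_\ell$ of $R_j(w')$, so $w'$ is early. This contradicts the choice of $w$.

\medskip\noindent\emph{Step 3: the arcs of size $c+2$.}
The subtree with $c+2$ vertices is obtained from $T_i$ by attaching a path $v_i,v_{i+1},v'$. Its root is $v_{i+1}$ if $k_{i+1}=2$, and $v'=v_{i+2}$ if $k_{i+1}=1$. A zig-zag layout of this subtree on $A_{c+2}(x-1)$ consists of a zig-zag layout on $A_c(x)$, one of the edges $[x-1,x-1+c]$ and $[x,x+c]$, and the edge
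\[
f_x=[x-1,x+c].
\]
It follows that $A_{c+2}(a-1)$ is bad, and that $f_a=[a-1,b+1]$ is not red. By Step~1, for $1\leq x<a$ the arc $A_{c+2}(x-1)$ is bad if $f_x$ is red, and good otherwise.

We claim that $f_x$ is not red for $1\leq x\leq a-2$. Take the clean zig-zag layout of $T_i$ on $A_c(x+1)$ with root $x+1$. Attach the path $x+1,x,x-1$ if $k_{i+1}=1$, and the path $x+1,x-1,x$ if $k_{i+1}=2$. By Step~1, we obtain a clean layout on $A_{c+2}(x-1)$, and its root is the end $x-1$. By Proposition~\ref{Prop:Redraw} this arc is not bad, which proves the claim.

Next, we claim that $[b,b+1]$ is red. Take the clean zig-zag layout of $T_i$ on $A_c(a-1)=\arc{a-1}{b-1}$ with root $a-1$. Attach the path $a-1,b,b+1$ if $k_{i+1}=1$, and the path $a-1,b+1,b$ if $k_{i+1}=2$. We obtain a layout on the bad arc $A_{c+2}(a-1)$ whose root is the end $b+1$, so it has a red edge. Neither $[a-1,b]$ nor $f_a$ is red, and the claim follows. In particular $b+1\leq n-1$, as no red edge meets $0$.

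If $f_{a-1}=[a-2,b]$ is not red, we now have~(i). If it is red, then $a-2\neq0$, and we have~(ii).
\end{proof}

Starting with $P(2,\alpha)$, we apply Proposition~\ref{Prop:Grow} repeatedly. The parameter $a$ decreases and stays positive, so we end with $P(y,1)$ for some regular $y$. Thus $\arc1y$ is bad, while $A_c(0)$ is good for every even $c\leq y$. Counting $[\alpha,\alpha+1]$ and one edge for each application, we have found $y/2$ red edges within $\arc1y$.

The same process can be run after the reflection $x\mapsto-x$. It yields a regular number $y'$, and $y'/2$ red edges within $\arc{n-y'}{n-1}$.

\begin{proposition}\label{Prop:Meet}
$y+y'=n$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{Eq:Bad}
A_{c_i}(x)\text{ is bad for every cut $c_i\geq y$ and every $1\leq x\leq k_{i+1}$.}
\end{equation}
Suppose that the zig-zag layout of $T_i$ on $A_{c_i}(1)$ rooted at the right end is not clean, as is the case for $c_i=y$. This layout is part of $L_{i+1}(0)$, in which $I_{i+1}=\arc0{c_{i+1}-1}$. We may keep $v_{i+1}=0$ and move $T_i$ to any of the arcs $A_{c_i}(x)$ with $1\leq x\leq k_{i+1}$. Since no edge at $0$ is red, Proposition~\ref{Prop:Redraw} shows that all these arcs are bad. The zig-zag layout of $T_{i+1}$ on $A_{c_{i+1}}(1)$ rooted at the right end contains a zig-zag layout on $A_{c_i}(k_{i+1})$, so it is not clean either. Thus~\eqref{Eq:Bad} follows by induction.

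Fix one family of zig-zags. For each member, let $\lambda$ be the first index with $0\in J_\lambda$. Then $0$ is an end of $J_\lambda$, so $e_\lambda$ is not red. Call the member \emph{late} if its red edge is $e_\ell$ with $\ell>\lambda$, or equivalently, with $0\in J_\ell$. Each red edge joins the ends of two arcs, and exactly one of them contains $0$. Hence exactly $m$ members are late.

We count them again, starting with those in which $0$ is the left end of $J_\lambda$. Suppose that $\lambda\geq y$, and choose $i$ with $c_i\leq\lambda<c_{i+1}$. Then $c_i\geq y$ and $I_i\subset J_{\lambda-1}=\arc1\lambda$. So $I_i$ is bad by~\eqref{Eq:Bad}, and the member is not late. Now recall that $J_1,J_3,\ldots,J_{y-1}$ grow by one vertex at each end, because $y$ is regular. Therefore, the members under consideration with $\lambda<y$ are exactly those with $J_{c-1}=A_c(0)$ for some even $c\leq y$. There are $y/2$ of them, and all are late, since the arcs $A_c(0)$ are good.

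By symmetry, exactly $y'/2$ late members have $0$ as the right end of $J_\lambda$. Thus $m=y/2+y'/2$.
\end{proof}

\begin{proposition}\label{Prop:Form}
$T$ has a perfect matching, and $B\in\B(\M)$.
\end{proposition}

\begin{proof}
One of the regular numbers $y,y'$ is at least $m$, so all even numbers between $2$ and $m$ are cuts. The same argument applies to the reversed numbering, so all even numbers between $m$ and $n-2$ are cuts as well. By Observation~\ref{Obs:Parity}, $T$ has a perfect matching.

The two processes found $y/2$ red edges within $\arc1y$ and $y'/2$ red edges within $\arc y{n-1}$. These are $m$ distinct edges, so they form all of $B$. The boundary edges among them form a path from $\alpha$ through $y$ to some vertex $\beta$, where $\alpha<y<\beta$.

To describe the other edges, note that an arc of even size has a \emph{middle} boundary edge. In the first process, the middle edge of the bad arc is initially $[\alpha,\alpha+1]$. It stays in place in case~(i), and moves one step to the left in case~(ii), where the new red edge joins the ends of the new bad arc. So the diagonals found by the first process join the ends of arcs with middle edges $[\alpha-1,\alpha],[\alpha-2,\alpha-1],\ldots$, whose sizes increase strictly and lie between $4$ and $y$. Likewise, those found by the second process join the ends of arcs with middle edges $[\beta,\beta+1],[\beta+1,\beta+2],\ldots$, whose sizes increase strictly and lie between $4$ and $y'$.

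Rotate the labels so that $\alpha$ becomes $0$ and $\beta$ becomes $t\geq2$. The edge $[i-1-\epsilon,i+\epsilon]$ joins the ends of the arc of size $2\epsilon+2$ with middle edge $[i-1,i]$. Hence the diagonals of the second process have this form for $i=t+1,t+2,\ldots$, with $\epsilon$ strictly increasing in $i$ and $1\leq\epsilon\leq y'/2-1$. For those of the first process we use the opposite arcs. This shifts the middle edge by $m$ and replaces a size $c$ by $n+2-c$. So they have the same form for $i=m,m-1,\ldots$, with $\epsilon$ strictly increasing in $i$ and $y'/2\leq\epsilon\leq m-2$. There are $m-t$ diagonals in all, so $B$ has the form~\eqref{Eq:Form}. By Theorem~\ref{Thm:SPM}, $B\in\B(\M)$.
\end{proof}

It remains to check that the boundary matchings do block the trees in part~2 of the theorem. This holds for arbitrary trees.

\begin{proposition}\label{Prop:Odd}
A boundary matching blocks every tree on $n$ vertices all of whose degrees are odd.
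\end{proposition}

\begin{proof}
Suppose that some copy of the tree avoids the boundary matching $N$. Root the copy at a vertex $r$. For $v\neq r$, let $D(v)$ consist of $v$ and its descendants. Both $D(v)$ and its complement span subtrees, and these do not cross, so $D(v)$ is an arc. Every vertex other than $r$ has an even number of children, so $|D(v)|$ is odd by induction. Hence exactly one vertex of $D(v)$ has its $N$-partner outside $D(v)$.

We show by induction, starting at the leaves, that this vertex is $v$. Otherwise the partner of $v$ lies in $D(u)$ for a child $u$ of $v$. By the induction hypothesis it equals $u$, so the tree edge $[v,u]$ is in $N$, a contradiction. Finally, the partner of $r$ does lie in $D(u)$ for a child $u$ of $r$, and the same argument gives $[r,u]\in N$, a contradiction.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
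A set blocks the star if and only if it covers all the vertices, so the blockers for the star are the perfect matchings of $G$. Let $T$ be any other caterpillar. By Observation~\ref{Obs:Exact}, $\tau(T)\geq m$.

Suppose that a set $B$ of $m$ edges blocks $T$. If $\max(k_1,k_s)\geq3$, then $B$ is a boundary matching by Proposition~\ref{Prop:Large}, and all degrees of $T$ are odd by Proposition~\ref{Prop:Matching} and Observation~\ref{Obs:Parity}. If $k_1=k_s=2$, then $T$ has a perfect matching and $B\in\B(\M)$, by Proposition~\ref{Prop:Form}. This proves part~3.

If $T$ has a perfect matching, then every copy of $T$ contains an SPM, so all members of $\B(\M)$ block $T$. Here $k_1=k_s=2$, so no other set of $m$ edges does. This proves part~1. If all degrees of $T$ are odd, then both boundary matchings block $T$, by Proposition~\ref{Prop:Odd}. Here $k_1\geq3$, so no other set of $m$ edges does. This proves part~2.
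\end{proof}

\section{Proof of Theorem~\ref{Thm:Forests}}
\label{sec:forests}

We use the following observation, which appears in~\cite{KP18}.

\begin{observation}\label{Obs:Arc}
Let $H$ be a simple spanning subgraph of $G$ with no isolated vertices. If $H$ avoids the edges $[0,1],\ldots,[t-1,t]$, then no edge of $H$ has both ends in $\arc0t$.
\end{observation}

Indeed, take such an edge $[a,b]$, with $0\leq a<b\leq t$ and $b-a$ minimal. Then $b-a\geq2$, and an edge of $H$ at $a+1$ either crosses $[a,b]$ or violates the minimality. As a first consequence, the bound in part~3 of Theorem~\ref{Thm:Main} is sharp.

\begin{corollary}\label{Cor}
If a caterpillar $T$ on $2m$ vertices has a vertex of even degree, and its largest matching has $m-1$ edges, then $\tau(T)=m+1$.
\end{corollary}

\begin{proof}
The lower bound is part~3 of Theorem~\ref{Thm:Main}. An independent set of $T$ has at most $m+1$ vertices. By Observation~\ref{Obs:Arc}, a boundary path with $m+1$ edges therefore blocks $T$.
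\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Forests}]
We distinguish three cases.
\begin{enumerate}
\item \emph{$F$ has a perfect matching, and all its components are caterpillars.} Choose a longest path in each component, and link these paths end to end. This extends $F$ to a caterpillar $T$ that has a perfect matching. A set that meets all SPMs blocks $F$, and a set that blocks $F$ blocks $T$. By Theorem~\ref{Thm:Main}, $\tau(F)=m$ and $\B(\M)\subset\B(F)\subset\B(T)=\B(\M)$.

\item \emph{$F$ has a perfect matching, and some component is not a caterpillar.} We show that the $m-1$ edges $[0,1],\ldots,[m-2,m-1]$ block $F$, so that $\B(F)\neq\B(\M)$. Suppose that a copy of $F$ avoids them. By Observation~\ref{Obs:Arc}, its perfect matching joins $\arc0{m-1}$ to $\arc m{n-1}$. Being simple, the matching consists of the parallel edges $g_j=[j,n-1-j]$, $0\leq j<m$. Any other edge of the copy crosses none of these, so it links some $g_j$ to $g_{j+1}$. As $F$ is a forest, there is at most one such link for each $j$. In each component the links therefore lie on a single path, and every vertex is on this path or is matched to a vertex of it. So all components are caterpillars, a contradiction.

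\item \emph{$F$ has no perfect matching.} Every edge of an SPM joins an even vertex to an odd one, so $\Sigma=\{[0,j]:j\text{ odd}\}$ belongs to $\B(\M)$. We construct a copy of $F$ that avoids $\Sigma$.

First we extend $F$ to a tree $T$ with no perfect matching. Let $x$ be the neighbor of a leaf, and join $x$ to one vertex of each other component. If $F$ has a component of odd order, then it has one that misses $x$, so $T-x$ has at least two components of odd order. If it has none, then no new edge can belong to a perfect matching. In both cases $T$ has no perfect matching.

Call an edge of $T$ \emph{odd} if deleting it leaves two parts of odd order. Every vertex lies on an odd number of odd edges, since the orders of its branches add up to $n-1$. The odd edges do not form a perfect matching, so the forest they form has a component with at least three vertices. Let $z$ be a leaf of this component. Then every neighbor $u$ of $z$ in $T$ lies on an odd edge other than $zu$. That is, $u$ has a branch of odd order that does not contain $z$.

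Place $z$ at $0$, and assign consecutive arcs to its branches. Within the arc of the branch at $u$, put $u$ either first, or immediately after a branch of $u$ of odd order. One of these two positions has an even label, and we choose that one. Assign consecutive arcs to the other branches of $u$. Draw each branch of $u$ recursively in the same manner, with its root first in its arc. We obtain a copy of $T$ in which all neighbors of $0$ are even. It avoids $\Sigma$ and contains a copy of $F$, so $\Sigma\notin\B(F)$. \qedhere
\end{enumerate}
\end{proof}

\end{document}
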